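\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def\AA{{\mathbb{A}}}
\def\CC{{\mathbb{C}}}
\def\PP{{\mathbb{P}}}
\def\UU{{\mathbb{U}}}
\def\ZZ{{\mathbb{Z}}}
\def\Rc{{\mathcal{R}}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Disc}{Disc}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\length}{length}
\newcommand{\ov}[2]{\overline{#1}^{(#2)}}

\begin{document}

\title{A short proof of Bus\'e's formulas for the eigendiscriminants of ternary and quaternary forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The eigendiscriminant of a tensor detects collisions among its eigenvectors. For tensors of format $3\times\cdots\times3$ and $4\times\cdots\times4$, Bus\'e expressed it in terms of resultants and discriminants, by decomposing the discriminant of a complete intersection into irreducible factors over the integers. We give a short proof of his two theorems. The formulas are read off from the Jacobian determinant on each component of the complete intersection, and a single lemma shows that all the factors are irreducible.
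\end{abstract}

\maketitle

\section{Introduction}

An eigenvector of a square matrix is a nonzero vector whose image is a multiple of itself, and the same definition makes sense for tensors. A $d$-dimensional tensor of format $n\times\cdots\times n$ gives an $n$-tuple $\Psi=(\psi_0,\ldots,\psi_{n-1})$ of forms of degree $d-1$ in $x_0,\ldots,x_{n-1}$. Its \emph{eigenscheme} is cut out in $\PP^{n-1}$ by the minors $\delta_{ab}=x_a\psi_b-x_b\psi_a$ of the matrix
\begin{equation}\label{eq:matrix}
\begin{pmatrix} x_0&x_1&\cdots&x_{n-1}\\ \psi_0&\psi_1&\cdots&\psi_{n-1}\end{pmatrix}.
\end{equation}
Abo, Seigal and Sturmfels \cite{ASS17} introduced the \emph{eigendiscriminant} $\Delta_{n,d}$. This is the irreducible integer polynomial in the coefficients of $\Psi$ whose complex zeros are the $\Psi$ with an eigenscheme that is not finite and reduced.

Computing $\Delta_{n,d}$ is difficult, and the case of cubic surfaces is among the questions of \cite{RS20}. Bus\'e \cite[Theorems 3.1 and 4.3]{Bus20} found closed formulas for $n=3$ and $n=4$. He embeds the eigenscheme in the complete intersection $X$ of the $n-1$ adjacent minors of \eqref{eq:matrix}, and factors the discriminant of $X$. For $n=4$, his proof finds the extraneous factors by repeated use of the polarization formula, and establishes their irreducibility in two lemmas involving inductions on degrees. The known degree of $\Delta_{4,d}$ then shows that only an integer factor is missing, and a last chain of specializations shows that this integer is $\pm1$.

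\medskip

In this paper we prove the same statements (Theorems \ref{thm:3} and \ref{thm:4}) without polarization, induction or specialization, and without the degree of $\Delta_{n,d}$. By Poisson's formula, the discriminant of $X$ is the image of the divisor of its Jacobian determinant. For $n=4$ there are three components, and by the chain rule the Jacobian has three simple zeros on each. Three of these nine divisors are the ramification loci of the components. The others are the three pairwise intersections, each counted once from either side. This accounts for the three discriminants and the three squares in Bus\'e's formula. Since we work over $\ZZ$ throughout, no constant remains to be determined.

The formulas and the choice of $X$ are due to Bus\'e, who also uses an incidence variety for one of the factors \cite[Lemma 4.1]{Bus20}. The components of $X$ are a small case of the decomposition of adjacent minors in \cite{DES98}. Products of the same shape, with squares attached to the intersections of components, appear in Sturmfels' Hurwitz form of a reduced cycle \cite[\S4]{Stu17}. The description of a discriminant as the image of a ramification locus, with first jets ensuring that this locus is reduced, is used over $\CC$ by Abo, Lazarsfeld and Smith \cite[\S2]{ALS22}. Our Lemma \ref{lem:irr} is a variant of their argument, and its tangent hyperplane step comes from projective duality \cite[Chapter 1]{GKZ}. We prove directly what we need from these ideas.

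\medskip

Section \ref{sec:prelim} fixes the notation and contains the two lemmas on which the proofs rest. Section \ref{sec:ternary} treats ternary forms and Section \ref{sec:quaternary} quaternary forms.

\section{Notation and background material}\label{sec:prelim}

Let $d\geq3$, let $\UU$ be the polynomial ring over $\ZZ$ in the coefficients of $\Psi$, and let
$$\pi:\PP^{n-1}_\UU\to\AA=\Spec\UU$$
be the projection. The sign $\doteq$ denotes equality up to sign. We write $\ov{p}{i}$ for the restriction of a form $p$ to $x_i=0$, and $\ov{p}{i,j}$ for its restriction to $x_i=x_j=0$.

\subsection{Resultants}
Let $f=(f_1,\ldots,f_r)$ and $g$ be forms of positive degrees in $x_0,\ldots,x_r$, with $\deg f_a=d_a$. The resultant $\Res(f,g)$ is an integer polynomial in their coefficients which, over an algebraically closed field, vanishes exactly when they have a common projective zero. Its degree in each form is the product of the degrees of the others. We use \emph{Poisson's formula} (\cite[Proposition 2.7]{Jou91}, \cite[Chapter 3, Theorem 3.4]{CLO}): over a field $K$, if $\ell$ is a linear form with $\Res(f,\ell)\neq0$, then
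\begin{equation}\label{eq:poisson}
\Res(f,g)=\Res(f,\ell)^{\deg g}\,\det\big(\text{multiplication by $g$ on }K[x]/(f,\ell-1)\big).
\end{equation}

\subsection{Discriminants of zero-dimensional complete intersections}
Let $J_m$ be the signed maximal minor of the Jacobian matrix of $f$ that omits the variable $x_m$. When $\sum(d_a-1)>0$, the discriminant is the universal polynomial defined by
\begin{equation}\label{eq:disc}
\Res(f,J_0)=\Disc(f)\,\Res(f,x_0);
\end{equation}
see \cite[\S3]{BJ14}. Its degree in $f_a$ is $\big(d_a-1+\sum_b(d_b-1)\big)\prod_{b\neq a}d_b$. A linear change of variables $\varphi$ multiplies it by $\det(\varphi)^{d_1\cdots d_r\sum(d_a-1)}$. Both numbers are even.

By Euler's identity, the quotients $J_m/x_m$ agree on $V(f)$. They define a section $J=J(f)$ of a line bundle on $V(f)$, which in each chart $x_m=1$ is the ordinary Jacobian determinant up to sign. If $f=Mh$ in such a chart, with $M$ a square matrix of functions, then the chain rule gives
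\begin{equation}\label{eq:chain}
J(f)\doteq\det(M)\,J(h)\quad\text{on }V(h).
\end{equation}

Let $\Gamma\subset\PP^{n-1}_\UU$ be an integral closed subscheme of dimension $\dim\AA-1$. If $\pi(\Gamma)=V(P)$ for an irreducible element $P$ of $\UU$ (prime numbers included), put $N(\Gamma)=P^e$, where $e$ is the degree of $\Gamma\to V(P)$. Otherwise put $N(\Gamma)=1$. This \emph{norm} is defined up to sign, and we extend it multiplicatively to sums of such $\Gamma$. For an integral scheme $W$, the divisor of zeros of a nonzero section $g$ is written $\dv_W g$. Its multiplicities are lengths, and $\dv_W(gg')=\dv_Wg+\dv_Wg'$ \cite[\S1.2 and A.3]{Ful}.

\begin{lem}\label{lem:norm}
Let $\PP^r_\UU$ be a coordinate subspace of $\PP^{n-1}_\UU$, and let $f,g$ be forms on it with coefficients in $\UU$. Suppose that neither $x_0J(f)$ nor $g$ vanishes identically on any irreducible component $W$ of $V(f)$. Then
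$$\Res(f,g)\doteq\prod_W N(\dv_Wg),\qquad \Disc(f)\doteq\prod_W N(\dv_WJ(f)).$$
\end{lem}

\begin{proof}
The map $V(f)\to\AA$ is \'etale where $J(f)\neq0$. So every $W$ is generically finite and dominant over $\AA$, and the generic fiber of $V(f)$ is the spectrum of the product of the function fields of the $W$.

Fix an irreducible $P\in\UU$. Let $A=\UU_{(P)}$, a discrete valuation ring with infinite residue field $k$. As $W\cap\pi^{-1}V(P)$ is a proper closed subset of $W$, the fiber of $V(f)$ over $k$ is finite. Choose a linear form $\ell$ over $A$ with no zero on this fiber. Then $\Res(f,\ell)$ is a unit of $A$. Each $W\times_\AA\Spec A$ is projective and misses $V(\ell)$, so it is the spectrum of a finite $A$-algebra $B_W$. This is a domain containing $A$, hence a free $A$-module.

By \eqref{eq:poisson}, $\Res(f,g)$ is a unit of $A$ times the product of the determinants of $\gamma=g/\ell^{\deg g}$ acting on the $B_W$. By elementary divisors, the valuation of each determinant is
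$$\length_A(B_W/\gamma B_W)=\sum_{\mathfrak q\text{ maximal}}\length\big((B_W)_{\mathfrak q}/(\gamma)\big)\,[B_W/\mathfrak q:k],$$
which is the exponent of $P$ in $N(\dv_Wg)$. This proves the first formula. The second follows by applying it to $g=J_0=x_0J(f)$ and to $g=x_0$ in \eqref{eq:disc}.
\end{proof}

\subsection{Incidence schemes}
Let $L$ be a nonempty open subscheme of a coordinate subspace $\PP^r_\ZZ\subset\PP^{n-1}_\ZZ$, with $r\geq1$. We call $W\subset L\times\AA$ an \emph{incidence scheme of type $(r,s)$} if it is defined by $s$ independent linear conditions on the vector $\Psi(x)$. Precisely, locally on $L$ and in the coordinates $t_1,\ldots,t_r$ of a standard chart, its equations are
$$h=M(t)\Psi(t)=0,$$
where $M(t)$ is an $s\times n$ matrix of regular functions with an invertible $s\times s$ minor. If $s=r$, we put $J_W=\det(\partial h_a/\partial t_b)$, which is locally well defined on $W$ up to a unit. We denote its zero scheme in $W$ by $C(W)$.

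\begin{lem}\label{lem:irr}
\textup{(a)} An incidence scheme $W$ is integral. If $s=r$, then $C(W)$ is an integral divisor in $W$.

\textup{(b)} Let $\Gamma$ be the closure of $W$ if $s=r+1$, and the closure of $C(W)$ if $s=r$. Then $N(\Gamma)$ is irreducible in $\UU$ or equal to $\pm1$. Two different such $\Gamma$ never give the same irreducible polynomial.
\end{lem}

\begin{proof}
(a) Taylor expansion at $t$ is an invertible linear substitution over $\ZZ[t]$ on the coefficients of $\Psi$. Hence the entries of $\Psi(t)$ and of the $\partial_b\Psi(t)$ are part of a system of linear coordinates on the fibers of $L\times\AA\to L$. Since $\partial_bh=M\partial_b\Psi+(\partial_bM)\Psi$, the same holds for the $h_a$ and the $\partial_bh_a$. Thus, locally on the integral scheme $L$, the scheme $W$ is the product of $L$ with an affine space. Moreover $J_W$ is the determinant of a matrix of independent variables, so it is prime.

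(b) Suppose that $\pi(\Gamma)=V(P)$. By (a), the function field of $\Gamma$ has characteristic zero, so $P$ is not constant and $\Gamma\to V(P)$ is generically \'etale. Let $\Psi$ be a general complex zero of $P$, and let $H$ be the tangent hyperplane of $V(P)$ at $\Psi$. The exponent of $P$ in $N(\Gamma)$ is the number of points $(x,\Psi)$ of $\Gamma$, and at each of them $d\pi$ maps the tangent space $T\Gamma$ onto $H$.

At such a point, $d\pi(TW)$ is a proper subspace of the coefficient space. This holds for dimension reasons if $s=r+1$, and because $J_W=0$ if $s=r$. It contains $H$, so it equals $H$. But $W$ contains $\{x\}\times(\Psi+I_x)$, where $I_x=\{\Phi:\Phi(x)=0\}$. Therefore
$$I_x\subset H.$$
For $x\neq x'$ the sum $I_x+I_{x'}$ is the whole coefficient space, because some form of degree $d-1$ vanishes at $x$ and not at $x'$. So $H$ determines $x$. Hence the exponent is $1$, and no other $\Gamma$ can lie over $V(P)$.
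\end{proof}

\subsection{Eigendiscriminants}
Let $E\subset\PP^{n-1}_\UU$ be the universal eigenscheme, and put $F_a=E\cap V(x_a)$. In the chart $x_m=1$, set $e_a=\psi_a-x_a\psi_m$. Then $e_m=0$, $e_a=\delta_{ma}$, and
\begin{equation}\label{eq:e}
\delta_{ab}=x_ae_b-x_be_a .
\end{equation}
So $E$ is defined by the $e_a$ with $a\neq m$. It is an incidence scheme of type $(n-1,n-1)$, and $F_a$ is one of type $(n-2,n-1)$. In particular $\dv_Ex_a=F_a$. By the Jacobian criterion $\pi(C(E))=V(\Delta_{n,d})$, and Lemma \ref{lem:irr} gives
\begin{equation}\label{eq:Delta}
N(C(E))\doteq\Delta_{n,d}.
\end{equation}

\section{Eigendiscriminants of ternary forms}\label{sec:ternary}

In this section $n=3$.

\begin{thm}[Bus\'e]\label{thm:3}
The sign of $\Delta_{3,d}$ can be chosen so that, whenever $\{i,j,k\}=\{0,1,2\}$, we have in $\UU$
$$\Disc(\delta_{jk},\delta_{ki})=\Delta_{3,d}\,\Disc\big(\ov{\psi_k}{k}\big)\,\Res\big(\ov{\delta_{ij}}{k},\ov{\psi_k}{k}\big)^2 .$$
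The three factors are irreducible.
\end{thm}

\begin{rem}\label{rem:sign}
Here and in Theorem \ref{thm:4}, it is enough to prove the formula up to sign and for one ordering of the indices. Indeed, normalize $\Delta_{n,d}$ so that this formula is exact. The action $\Psi\mapsto\varphi^{-1}\circ\Psi\circ\varphi$ of $\mathrm{GL}_n(\CC)$ preserves the zero set of $\Delta_{n,d}$, so it multiplies $\Delta_{n,d}$ by a character $\det(\varphi)^w$. Permuting the variables, or changing the sign of a variable or of an argument, fixes discriminants and squares of resultants. Hence $\varphi=\mathrm{diag}(-1,1,\ldots,1)$ fixes every other term of the formula, and $w$ is even. Permutation matrices therefore fix $\Delta_{n,d}$, and they carry the formula to those for the other orderings.
\end{rem}

\begin{proof}[Proof of Theorem \ref{thm:3}]
Take $f=(\delta_{01},\delta_{12})$. At a zero of $f$, either the middle column of \eqref{eq:matrix} vanishes or the other two columns are multiples of it. So the components of $V(f)$ are $E$ and $Y=V(x_1,\psi_1)$, an incidence scheme of type $(1,1)$.

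In the chart $x_m=1$, equation \eqref{eq:e} expresses $f$ in terms of $(e_a)_{a\neq m}$ by a matrix with determinant $\pm x_1$. We also have
\begin{equation}\label{eq:2x2}
\begin{pmatrix}\delta_{01}\\ \delta_{12}\end{pmatrix}
=\begin{pmatrix}-\psi_0&x_0\\ \psi_2&-x_2\end{pmatrix}
\begin{pmatrix}x_1\\ \psi_1\end{pmatrix},
\end{equation}
with determinant $-\delta_{02}$. By \eqref{eq:chain}, $J(f)\doteq x_1J_E$ on $E$ and $J(f)\doteq\delta_{02}J_Y$ on $Y$. Since $V(x_1,\psi_1,\delta_{02})=F_1$ as schemes,
$$\dv_EJ(f)=C(E)+F_1,\qquad \dv_YJ(f)=C(Y)+F_1.$$
Lemma \ref{lem:norm} and \eqref{eq:Delta} give $\Disc(f)\doteq\Delta_{3,d}\,N(C(Y))\,N(F_1)^2$. On the line $x_1=0$, the same lemma gives
$$N(C(Y))\doteq\Disc\big(\ov{\psi_1}{1}\big),\qquad N(F_1)\doteq\Res\big(\ov{\psi_1}{1},\ov{\delta_{02}}{1}\big).$$
These polynomials have positive degree, so they are irreducible by Lemma \ref{lem:irr}.
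\end{proof}

\section{Eigendiscriminants of quaternary forms}\label{sec:quaternary}

We now take $n=4$ and turn to the main theorem of \cite{Bus20}.

\begin{thm}[Bus\'e]\label{thm:4}
The sign of $\Delta_{4,d}$ can be chosen so that the following holds whenever $\{i,j,k,l\}=\{0,1,2,3\}$. There are polynomials $\Rc_j^{(i)},\Rc_i^{(j)}\in\UU$ such that
\begin{align*}
\Res\big(\ov{\psi_i}{i},\ov{\delta_{kj}}{i},\ov{\delta_{jl}}{i}\big)&=\Res\big(\ov{\psi_i}{i,j},\ov{\psi_j}{i,j}\big)\,\Rc_j^{(i)},\\
\Res\big(\ov{\psi_j}{j},\ov{\delta_{ki}}{j},\ov{\delta_{il}}{j}\big)&=\Res\big(\ov{\psi_i}{i,j},\ov{\psi_j}{i,j}\big)\,\Rc_i^{(j)},
\end{align*}
and
\begin{multline*}
\Disc(\delta_{ki},\delta_{ij},\delta_{jl})=\Delta_{4,d}\,
\Disc\big(\ov{\psi_i}{i},\ov{\delta_{jl}}{i}\big)\,
\Disc\big(\ov{\psi_j}{j},\ov{\delta_{ki}}{j}\big)\\
\times\Res\big(\ov{\psi_i}{i,j},\ov{\psi_j}{i,j}\big)^2\,\big(\Rc_j^{(i)}\big)^2\,\big(\Rc_i^{(j)}\big)^2 .
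\end{multline*}
The six factors are irreducible in $\UU$ and pairwise coprime.
\end{thm}

\begin{proof}
By Remark \ref{rem:sign}, we may work up to sign with $f=(\delta_{01},\delta_{12},\delta_{23})$. Put
$$Y_1=V(x_1,\psi_1,\delta_{23}),\qquad Y_2=V(x_2,\psi_2,\delta_{01}),\qquad G=V(x_1,x_2,\psi_1,\psi_2).$$
The symmetry $a\mapsto3-a$ of the indices exchanges $Y_1$ with $Y_2$ and $F_1$ with $F_2$. It preserves $G$, which is an incidence scheme of type $(1,2)$.

\medskip
\noindent\emph{The components.}
Let $c_0,\ldots,c_3$ be the columns of \eqref{eq:matrix}. At a zero of $f$ where $c_1$ and $c_2$ are both nonzero, all four columns are proportional. Hence $V(f)=E\cup Y_1\cup Y_2$ as a set.

Let $J_{Y_1}$ be the Jacobian of $(\ov{\psi_1}{1},\ov{\delta_{23}}{1})$. Over the plane $x_1=0$ with the point $o=(1:0:0:0)$ removed, $Y_1$ is an incidence scheme of type $(2,2)$. The rest of $Y_1$ is the irreducible set $O=\{x=o,\ \psi_1(o)=0\}$, of codimension $4$ in $\PP^3_\UU$. As $Y_1$ is defined by three equations, $O$ is not a component, so $Y_1$ is irreducible. On $O$ we have
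$$J_{Y_1}\doteq\psi_2\,\partial_2\psi_1+\psi_3\,\partial_3\psi_1,$$
which is not identically zero there. So $\dv_{Y_1}J_{Y_1}$ is the closure $C_1$ of the integral divisor given by Lemma \ref{lem:irr}(a). We define $J_{Y_2}$ and $C_2$ symmetrically.

\medskip
\noindent\emph{The Jacobian.}
In the chart $x_m=1$, equation \eqref{eq:e} expresses $f$ in terms of $(e_a)_{a\neq m}$ by the matrix
$$\begin{pmatrix}-x_1&x_0&0&0\\0&-x_2&x_1&0\\0&0&-x_3&x_2\end{pmatrix}$$
with the column of index $m$ deleted. Its determinant is $\pm x_1x_2x_m=\pm x_1x_2$. On $Y_1$ we use \eqref{eq:2x2} instead. Thus \eqref{eq:chain} gives
\begin{equation}\label{eq:three}
J(f)\doteq x_1x_2J_E\ \text{ on }E,\qquad
J(f)\doteq\delta_{02}J_{Y_1}\ \text{ on }Y_1,\qquad
J(f)\doteq\delta_{13}J_{Y_2}\ \text{ on }Y_2 .
\end{equation}

It remains to find the zeros of $\delta_{02}$ on $Y_1$. Cramer's relation $\delta_{03}c_2=\delta_{23}c_0+\delta_{02}c_3$ shows that $\delta_{03}c_2=0$ on the scheme $Y_1\cap V(\delta_{02})$. This scheme is therefore supported on the union of $G$ and $F_1=V(x_1,\psi_1,\delta_{02},\delta_{03},\delta_{23})$. It coincides with $F_1$ where $x_2\neq0$, and with $G$ where $\delta_{03}\neq0$. These open sets meet $F_1$ and $G$ respectively. Using the symmetry, we get
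\begin{equation}\label{eq:FG}
\dv_{Y_1}\delta_{02}=F_1+G,\qquad \dv_{Y_2}\delta_{13}=F_2+G .
\end{equation}

\medskip
\noindent\emph{The factors.}
By \eqref{eq:three} and \eqref{eq:FG}, the divisors of $J(f)$ on the three components are
$$C(E)+F_1+F_2,\qquad C_1+F_1+G,\qquad C_2+F_2+G .$$
Lemma \ref{lem:norm} and \eqref{eq:Delta} now give
$$\Disc(f)\doteq\Delta_{4,d}\,N(C_1)\,N(C_2)\,N(G)^2\,N(F_1)^2\,N(F_2)^2 .$$
Applied in the plane $x_1=0$ and on the line $x_1=x_2=0$, the same lemma gives
\begin{gather*}
N(C_1)\doteq\Disc\big(\ov{\psi_1}{1},\ov{\delta_{23}}{1}\big),\qquad
N(G)\doteq\Res\big(\ov{\psi_1}{1,2},\ov{\psi_2}{1,2}\big),\\
N(G)\,N(F_1)\doteq\Res\big(\ov{\psi_1}{1},\ov{\delta_{23}}{1},\ov{\delta_{02}}{1}\big),
\end{gather*}
and likewise for $C_2$ and $F_2$. So $\Rc_2^{(1)}\doteq N(F_1)$ and $\Rc_1^{(2)}\doteq N(F_2)$ exist in $\UU$, and the formula holds.

These identities also show that $N(C_a)$, $N(G)$ and $N(F_a)$ have the positive degrees $6d^2-12d+4$, $2d-2$ and $3d^2-4d+2$. By Lemma \ref{lem:irr}(b), they are irreducible. Finally, the six schemes $C(E),C_1,C_2,G,F_1,F_2$ are distinct. They dominate different subspaces of $\PP^3$, except for the pairs $C_a,F_a$, whose norms have different degrees. By the same lemma, the six factors are pairwise coprime.
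\end{proof}

The proof has two by-products. First, $\Rc_j^{(i)}\doteq N(F_i)$ does not depend on $j$ up to sign, and it vanishes exactly when the eigenscheme meets the plane $x_i=0$. Second, the degree of the eigendiscriminant, which was not used, can be read from the formula:
$$\deg\Delta_{4,d}=12d^2(d-1)-2(6d^2-12d+4)-2(2d-2)-4(3d^2-4d+2)=12(d-1)^3,$$
in agreement with \cite[Corollary 4.2]{ASS17}.

\end{document}
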